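\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sq}{sq}

\begin{document}

\title[Defect measures for the Landau equation]{Unavoidable defect measures for the Landau equation with a background of finite entropy}
\author{Claude}
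\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau--Coulomb equation for a gas which also collides with a Maxwellian background of density $\rho(x)$. We construct $\rho\geq 1$ of finite entropy and a smooth initial datum for which there is no renormalised solution without defect measure. A solution lying between two Maxwellians does exist for a short time, and its defect measure is not zero. The main tool is a family of scattering media which act on a prescribed set of velocities only, although their density does not depend on the velocity. A further consequence is that finite energy solutions of the linear Landau equation are not unique.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Vil}, following \cite{Lio}, global solutions of the inhomogeneous Landau equation were obtained for data of finite mass, energy and entropy, at the price of an unidentified non-negative measure in the renormalised equation. Whether such a \emph{defect measure} is an artefact of the proof is a long-standing question, and we know of no Landau equation for which it has been shown to be needed. Here we prove that it is needed as soon as the gas may collide with a Maxwellian background having finite mass, energy and entropy.

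Specifically, on $(0,T)\times\T^3\times\R^3$ we consider
\begin{equation}\label{landau}
\pa_tf+v\cdot\nabla_xf=\vartheta\,Q(f,f)+Q(\rho M,f)\,,\qquad f|_{t=0}=f_0\,,
\end{equation}
where $\vartheta\in\{0,1\}$, $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, the function $\rho=\rho(x)$ is given, and
\begin{gather*}
Q(g,f)=\Div_v(a_g\nabla_vf-b_gf)\,,\qquad a_g=a*_vg\,,\qquad b_g=\Div_va_g\,,\\
a(z)=|z|^{-1}\bigl(I-|z|^{-2}z\otimes z\bigr)\,.
\end{gather*}
The first term on the right of \eqref{landau} describes Coulomb collisions within the gas. The second describes collisions with field particles kept in local equilibrium. For $\vartheta=0$ we get the linear Landau equation.

For the Boltzmann equation with angular cut-off, the renormalised solutions of \cite{DL} carry no defect measure. Without cut-off the measure appears in \cite{AV1}, where an appendix is devoted to it, and it is present in the grazing limit \cite{AV2}. The recent preprint \cite{LN} asserts that it vanishes for the Boltzmann equation with hard potentials. Soft potentials and the Landau equation are not covered there.

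The difficulty is the chain rule. If the diffusion matrix is bounded and uniformly elliptic, the chain rule and uniqueness hold with no regularity of the coefficients; see \cite{Deg,AIN}. The physical bounds, however, only place the density of the collision partners in $L\log L$. For elliptic equations, unbounded weights can destroy the density of smooth functions in the energy space \cite{Zhi}, but those weights are irregular in the variables in which the diffusion acts. In \eqref{landau} the weight $\rho$ does not depend on these variables at all. Our mechanism also differs from that of \cite{HJV}, where uniqueness fails because of a boundary condition, and from that of \cite{Lu}, where a rough drift is added.

\smallskip
\noindent\textbf{Notation.}
We write $\T=\R/\Z$ and $x=(s,y,x_3)$, with $s\in[-\frac12,\frac12)$. Unless indicated otherwise, $\nabla$ and $\Div$ act on $v$. We put $\mathcal T=\pa_t+v\cdot\nabla_x$, $\langle v\rangle=(1+|v|^2)^{1/2}$, $h=f/M$ and $\bu=\nabla\log h$, with $\bu=0$ where $f=0$. A subscript $*$ on a function denotes evaluation at $v_*$. The $1$-periodic function $\sq$ equals $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. The positive constants $c$ and $C$ never depend on the parameters $m$, $m_1$ and $k$ introduced below.

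The matrix $A=a_M$ is smooth and even, and $c\langle v\rangle^{-3}I\leq A\leq CI$. From $a(z)z=0$ and $\Div b_g=-8\pi g$ we have
\[
Q(M,Mh)=\Div(MA\nabla h)\,,\qquad Q(g,M)=M\bigl(a_gv\cdot v-\operatorname{tr}a_g+8\pi g\bigr)\,.
\]
Since $a(v-v_*)v\cdot v=a(v-v_*)v_*\cdot v_*$, there is a constant $C_0$ such that
\begin{equation}\label{C0}
\|Q(g,M)\|_{L^1_v}\leq C_0\|g\|_{L^1_v}\,,\qquad |Q(g,M)|\leq C_0\|g/M\|_{L^\infty_v}M\,.
\end{equation}
We set $T_0=1/(16C_0)$.
\smallskip

The following is the solution concept of \cite{Lio,Vil}, written for \eqref{landau}.

\begin{definition}\label{def}
Let $g=\vartheta f+\rho M$. A function $f\geq0$ is a \emph{renormalised solution} on $[0,T]$ if the following conditions hold.
\begin{itemize}
\item[i)] $f(1+|v|^2+|\log f|)\in L^\infty_tL^1_{x,v}$, the mass is conserved, $\nabla\sqrt f\in L^2_{loc}$, and for a.e.~$t$
\begin{equation}\label{entropy}
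\iint f\log h\,(t)+\int_0^t\!\!\int_{\T^3}\Bigl(\vartheta D(f)+\rho\int fA\bu\cdot\bu\,dv\Bigr)\leq\iint f_0\log h_0\,,
\end{equation}
where $D(f)=\frac12\iint ff_*\,a(v-v_*)(\bu-\bu_*)\cdot(\bu-\bu_*)\,dv\,dv_*$.
\item[ii)] For every $\beta\in C^2([0,\infty))$ with $\beta'$ compactly supported, $\beta''(f)a_g\nabla f\cdot\nabla f$ is locally integrable on $[0,T]\times\T^3\times\R^3$, and
\begin{equation}\label{renorm}
\begin{split}
\mathcal T\beta(f)={}&\Div\bigl(a_g\nabla\beta(f)-b_g\beta(f)\bigr)+8\pi g\bigl(f\beta'(f)-\beta(f)\bigr)\\
&-\beta''(f)\,a_g\nabla f\cdot\nabla f-\mu_\beta
\end{split}
\end{equation}
in the sense of distributions, with initial value $\beta(f_0)$. Here $\mu_\beta$ is a Radon measure, non-negative if $\beta$ is convex.
\end{itemize}
The solution is \emph{without defect measure} if all $\mu_\beta$ vanish.
\end{definition}

Our data will satisfy the following conditions.

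\smallskip
\noindent\textbf{Assumptions}
\begin{itemize}
\item[a)] $\rho\geq1$, $\rho$ is smooth outside the plane $\{s=0\}$, and $\int_{\T^3}\rho\log^q(1+\rho)\,dx<\infty$ for every $q\in[0,2)$;
\item[b)] $f_0=f_0(v)$ is smooth, $M\leq f_0\leq3M$, and $f_0=2M$ outside a compact set.
\end{itemize}

\begin{theorem}\label{main}
For every $T\in(0,T_0]$ there exist $\rho$ and $f_0$ satisfying (a) and (b) such that, for both $\vartheta=0$ and $\vartheta=1$, problem \eqref{landau} has no renormalised solution without defect measure on $[0,T]$.
\end{theorem}

The obstruction is neither vacuum nor blow-up of $f$.

\begin{theorem}\label{exist}
For the data of Theorem \ref{main} there is a renormalised solution on $[0,T]$ with $\frac12M\leq f\leq4M$. If $\beta(z)=z^2$ on $[0,4]$, its measure $\mu_\beta$ is non-zero and supported in $\{s=0\}$.
\end{theorem}

Let $\mathcal V$ be the completion of $C_c^\infty(\T^3\times\R^3)$ in the norm given by
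\[
\|\varphi\|_{\mathcal V}^2=\iint(\varphi^2+\rho A\nabla\varphi\cdot\nabla\varphi)M\,dx\,dv\,.
\]

\begin{corollary}\label{nonunique}
For $\vartheta=0$ and the density of Theorem \ref{main}, equation \eqref{landau} has a non-zero weak solution with $f/M\in L^2(0,T;\mathcal V)$ and zero initial value.
\end{corollary}

\begin{remark}
We do not decide the case $\rho=0$, in which the gas has to produce the scattering medium by itself. Theorem \ref{main} shows that a proof of $\mu_\beta=0$ in that case cannot rest only on bounds for the mass, energy and entropy of the collision partners, even together with uniform positivity and smoothness in $v$. We also do not know whether $\rho$ can be taken in $L^{p}$ for some $p>1$.
\end{remark}

Let us describe the construction. A particle is affected by a set of scatterers only if its path meets the set. Iterated Venetian blinds \cite{Dav,Fal} are sets with large shadows in some directions and very small shadows in all others (see \cite{BK} for their use with reflected rays). Placing scatterers on a random blind, we obtain a medium which mixes two prescribed classes of velocities and leaves the rest alone.

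Many such mixing steps, arranged as in a counter-current heat exchanger, swap two sets of velocities and produce almost no entropy. This principle was applied to compositions of conditional expectations in \cite{Kom}. Finally, in the spirit of \cite{Dep}, we stack infinitely many exchangers in front of the plane $\{s=0\}$. They push an oscillation to infinite frequency while dissipating only a small part of it. The rest is lost on the plane, and the dissipation term of \eqref{renorm} cannot account for this loss.

Section \ref{sec:slab} collects facts on linear transport through a slab. The exchanger is built in Section \ref{sec:media} and the density $\rho$ in Section \ref{sec:rho}. Theorem \ref{main}, Theorem \ref{exist} and Corollary \ref{nonunique} are proved in Sections \ref{sec:main}, \ref{sec:exist} and \ref{sec:nonunique}. The geometric lemma on blinds is proved in the Appendix.

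\section{Results on linear transport through a slab}\label{sec:slab}

We start with the standard product rule (cf.~\cite{Deg}).

\begin{lemma}\label{lions}
Let $O\subset\R^3_v$ be a ball, $X$ a finite product of lines and circles, and $\mathcal S=\pa_s+e(v)\cdot\nabla_X$ with $e$ smooth on $\overline O$. Let pairings be taken with respect to a weight depending only on $v$, smooth and positive on $\overline O$. If
\[
F\in L^2((s_0,s_1)\times X;H_0^1(O))\,,\qquad\mathcal SF\in L^2((s_0,s_1)\times X;H^{-1}(O))\,,
\]
then $F\in C([s_0,s_1];L^2(X\times O))$. For two such functions,
\[
\tfrac{d}{ds}\langle F,G\rangle=\langle\mathcal SF,G\rangle+\langle\mathcal SG,F\rangle\,.
\]
\end{lemma}

\begin{proof}
Convolution in $X$ commutes with $\mathcal S$. After convolution $\pa_sF\in L^2H^{-1}$, so both claims follow from the Lions--Magenes lemma and the skew-symmetry of $e\cdot\nabla_X$. Applied to differences, the formula shows that the regularisations form a Cauchy family in $C([s_0,s_1];L^2)$.
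\end{proof}

From now on $\Omega$ is the open unit ball centred at $(2,0,0)$, and $p=p(v)=v_2/v_1$ is the \emph{slope} of $v$. On $\Omega$ we have $|p|\leq1$ and $|\nabla p|\leq2$. We identify a set of slopes with its preimage in $\Omega$. Let $\lambda$ be the probability measure on $\Omega$ proportional to $v_1M\,dv$. Under $\lambda$ the slope has a bounded density, and the operator
\[
L=(v_1M)^{-1}\Div(MA\nabla\,\cdot\,)
\]
is symmetric.

A \emph{medium} is a smooth positive function $\varrho(s,y)$ on $[s_0,s_1]\times\R$, periodic in $y$. Its \emph{depth} is $\Theta=\int_{s_0}^{s_1}\bar\varrho\,ds$, where the bar denotes the mean in $y$. The \emph{particle} in this medium is the diffusion $Z_s=(Y_s,V_s)$ with generator $p\,\pa_y+\varrho L$, with $s$ in the role of time, killed when $V_s$ reaches $\pa\Omega$. Functions of a killed particle are zero. By $\bm$ we denote the product of $\lambda$ and the normalised Lebesgue measure on a period.

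\begin{lemma}\label{particle}
\begin{itemize}
\item[(i)] For bounded periodic $\Phi$, the function $\psi(s,y,v)=\E[\Phi(Z_{s_1})\,|\,Z_s=(y,v)]$ belongs to $L^2_{s,y}H^1_0(\Omega)$ and solves
\begin{equation}\label{back}
\pa_s\psi+p\,\pa_y\psi+\varrho L\psi=0\,,\qquad\psi(s_1)=\Phi\,.
\end{equation}
\item[(ii)] Up to the reflection $y\mapsto-y$, the adjoint of $\Phi\mapsto\psi(s_0)$ in $L^2(\bm)$ is the same map for the medium $\varrho(s_0+s_1-s,-y)$. In particular, if the law of $Z_{s_0}$ is at most $\bm$, so is the law of the surviving particle at later times.
\item[(iii)] Let the law of $Z_{s_0}$ be at most $\bm$, let $\Theta\leq1$, and let $V^*=\sup_s|V_s-V_{s_0}|$, taken up to the killing time. Then
\[
\E V^*\leq C\sqrt\Theta\,,\qquad\PP(\text{killed})\leq C\Theta^{1/4}\,.
\]
If $\varrho$ does not depend on $y$, the first bound holds for every starting point.
\end{itemize}
\end{lemma}

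\begin{proof}
If $\nu\pa_y^2$ is added to the generator and $\Phi$ is smooth and vanishes near $\pa\Omega$, then (i) and (ii) are classical facts on uniformly parabolic equations. The energy estimate does not depend on $\nu$. As $\nu\to0$ the paths converge in probability, and so do the killing times, because the diffusion in $v$ is non-degenerate. This gives (i) and (ii) for such $\Phi$. The general case follows by density in $L^2(\bm)$.

By (ii), the expected integral of $\varrho(s,Y_s)$ over the life of the particle is at most $\Theta$. The drift and the quadratic variation of $V$ are bounded by a multiple of this integral, so Doob's inequality gives $\E V^*\leq C\sqrt\Theta$. Finally, $\PP(\text{killed})\leq Cd+C\sqrt\Theta/d$ for every $d>0$, and we take $d=\Theta^{1/4}$.
\end{proof}

\section{Velocity-selective media}\label{sec:media}

In this section $m$ is a sufficiently large integer, and
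\begin{equation}\label{param}
\eps=2^{-m},\quad\eta=m^{-3},\quad\delta=m^{-22},\quad r=10^{-3}\delta\eps\,(\delta/8)^{4/(\delta\eps)},\quad\tau=r^4.
\end{equation}
Note that
\begin{equation}\label{logr}
1/\eps\leq\log(1/r)\leq m^{23}/\eps\,.
\end{equation}
Our goal is the following statement.

\begin{proposition}\label{exchanger}
There is $H=H(m)\leq r^3$ with the following property. For every $\hat p\in\R$ there is a smooth function $\Xi(s,y)$, supported in $\{0<s<H\}$ and $100\tau$-periodic in $y$, such that
\[
0\leq\Xi\leq r^{-6}\,,\qquad\int\bar\Xi\,ds\leq2m^{15}\eps^2\,.
\]
Moreover, a particle started at $s=0$ with law $\bm$ in the medium $1+\Xi$ satisfies
\[
\PP\bigl(\hat\sigma(V_H)=-\hat\sigma(V_0)\bigr)\geq1-Cm^{-1/2}\,,\qquad\text{where }\hat\sigma=\sq\bigl((p-\hat p)/\eps\bigr)\,.
\]
\end{proposition}

We divide the slopes into the $2m$ \emph{classes}
\[
P_i=\hat p+\eps\bigl([\tfrac{i-1}{2m},\tfrac i{2m})+\Z\bigr)\,,\qquad i=1,\dots,2m\,.
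\]
Let $W$ be the union of two classes, and let $W^+=\{p:\dist(p,W)<2\eta\eps\}$. The next lemma provides a blind which is nearly invisible from the directions outside $W^+$, but not from those in $W$. It is proved in the Appendix.

\begin{lemma}\label{blind}
There is a random piecewise affine function $\gamma:[0,1)\to[-3,3]$ such that $\pi_p(s)=\gamma(s)-ps$ has the following properties for $|p|\leq1$.
\begin{itemize}
\item[(i)] If $p\notin W^+$, the $100r$-neighbourhood of the range of $\pi_p$ has measure at most $3\delta\eps$.
\item[(ii)] If $p\in W$, and $S,S'$ are uniform on $[0,1)$ with $S,S',\gamma$ independent, then
\[
\PP\bigl(|\pi_p(S)-\pi_p(S')|\leq100r\bigr)\leq\frac{C_1r}{\eta^2\eps}\,,
\]
where $C_1$ is an absolute constant.
\end{itemize}
\end{lemma}

Put
\[
N=\lfloor\eta^2\eps/(4C_1r)\rfloor\,,\qquad\alpha=Nr\,,
\]
so that $c\eta^2\eps\leq\alpha\leq C\eta^2\eps$. Fix even functions $\omega_1\in C_c^\infty(-1,1)$ and $\omega_2\in C_c^\infty(-11,11)$ with $\omega_1\geq0$, $\int\omega_1=1$, $0\leq\omega_2\leq1$ and $\omega_2=1$ on $[-10,10]$. Let $S_1,\dots,S_N$ be uniform on $[0,1)$ and $U$ uniform on $[0,100)$, independent of each other and of $\gamma$. On $[-1,2]\times\R$ define
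\[
\xi(s,y)=\frac{\eps^2}r\sum_{i=1}^N\sum_{l\in\Z}\omega_1\Bigl(\frac{s-S_i}r\Bigr)\,\omega_2\Bigl(\frac{y-y_i-100l}r\Bigr)\,,\qquad y_i=\gamma(S_i)+U\,.
\]
We call the $i$-th summand the \emph{dot} with centre $(S_i,y_i)$. With probability $\frac12$, independently, we replace $\xi(s,y)$ by $\xi(1-s,-y)$. The resulting random function is called a \emph{screen} for $W$. It satisfies
\begin{equation}\label{screen}
0\leq\xi\leq r^{-2}\,,\qquad\int\bar\xi\,ds\leq\alpha\eps^2\,.
\end{equation}

Start a particle at $s=-1$ from $(y,v)$ in the medium $\tau+\xi$. Let $K(v,\cdot)$ be the law of its velocity at $s=2$ on the event of survival, averaged over the screen. Because of the shift $U$, this sub-Markov kernel does not depend on $y$. Write $\Omega'=\{v\in\Omega:\dist(v,\pa\Omega)\geq\sqrt\eps\}$.

\begin{lemma}\label{kernel}
\begin{itemize}
\item[(i)] $K$ is symmetric with respect to $\lambda$.
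\item[(ii)] If $v\notin W^+$ and $\dist(v,\pa\Omega)>r$, then $K(v,B(v,r))\geq1-C\delta\eps$.
\item[(iii)] If $v\in W\cap\Omega'$, then $K(v,dv')\geq c\alpha\eps^{-3}\lambda(dv')$ on $W\cap\Omega'\cap B(v,10\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{particle}(ii), since the law of the screen is invariant under the reflection.

Call $y-ps$, taken modulo $100$, the \emph{$p$-coordinate} of $(s,y)$. The centres have $p$-coordinates $\pi_p(S_i)+U$. The reflection changes their sign and adds a constant, so it suffices to treat the unreflected screen. On the support of a dot, the $p$-coordinate is within $12r$ of that of the centre.

In the constant medium $\tau$, over an interval of length at most $3$, the velocity stays within $r$ of its initial value with probability at least $1-C\sqrt\tau/r=1-Cr$. We then call the path \emph{calm}. Along a calm path starting with slope $p$, the $p$-coordinate changes at a rate of at most $2r$.

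(ii) Let $p=p(v)$. By Lemma \ref{blind}(i), with probability at least $1-C\delta\eps$ the starting point has $p$-coordinate more than $100r$ away from those of all centres. A calm path in the medium $\tau$ then meets no dot. By pathwise uniqueness it is also the path in the medium $\tau+\xi$.

(iii) Let $p=p(v)$ and $p'=p(v')$. Say that dot $i$ is \emph{$p$-clear} if $|\pi_p(S_i)-\pi_p(S_l)|>100r$ for all $l\neq i$. As $|\pi_p|\leq4$, the separation then also holds modulo $100$. By Lemma \ref{blind}(ii) and the choice of $N$, a given dot is both $p$-clear and $p'$-clear with probability at least $\frac12$. Independently of this, with probability $r/50$ the $p$-coordinate of its centre is within $r$ of that of the starting point. These three conditions hold for at most one $i$, so they hold for some $i$ with probability at least $\alpha/100$. Fix such a screen.

Consider the particle in the $y$-independent medium $\tau+\eps^2r^{-1}\omega_1((s-S_i)/r)$. We restrict it to the event that it survives, that $|V_s-v|<r$ for $s\leq S_i-r$, and that $|V_s-V_2|<r$ for $s\geq S_i+r$. On this event $V_2$ has $\lambda$-density at least $c\eps^{-3}$ at $v'$. To see this, we treat the three intervals in turn.
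\begin{itemize}
\item The first is crossed calmly with probability at least $\frac12$.
\item On the second, the velocity follows the killed diffusion generated by $L$ for the time $\eps^2+2r\tau$. Its transition density from $B(v,r)$ to $B(v',r)$ is at least $c\eps^{-3}$, by the interior Gaussian lower bound \cite{Aro}.
\item By reversibility, the third contributes the probability that a path started at $v'$ is calm, which is at least $\frac12$.
\end{itemize}

On this event, if $V_2=v'$, we have $|Y_s-y_i|\leq8r$ for $|s-S_i|\leq r$. Up to $S_i+r$ the $p$-coordinate is within $9r$ of that of the centre. Afterwards the $p'$-coordinate is within $13r$ of that of the centre. Hence the path crosses dot $i$ where $\omega_2=1$ and meets no other dot. It is therefore also the path in the medium $\tau+\xi$. Averaging over the screen gives (iii).
\end{proof}

A \emph{class function} is a function on $\Omega$ which is constant on each class. Let $E_W$ be the operation which replaces its values on the two classes of $W$ by their arithmetic mean. In the rest of this section norms are taken with respect to $\lambda$. Being symmetric and sub-Markov, $K$ is a contraction in $L^1$ and in $L^2$.

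\begin{lemma}\label{round}
Let $n=\lceil m^{13}/\alpha\rceil$. Every class function $F$ with $|F|\leq1$ satisfies
\[
\|K^nF-E_WF\|_1\leq Cm^{-3}\,.
\]
\end{lemma}

\begin{proof}
We first show that $E_WF$ is nearly invariant. Let $\tilde F$ equal $E_WF$ outside $W^+$, and let it take on $W^+$ the value which $E_WF$ has on $W$. Then $\|\tilde F-E_WF\|_1\leq C\eta$.

If $\tilde F(v)\neq\tilde F(v')$, one of the two points lies outside $W^+$. The points within distance $r$ of $\pa\Omega$ or of a jump of $\tilde F$ form a set of measure at most $Cmr/\eps\leq\delta\eps$. Thus Lemma \ref{kernel}(i)--(ii) gives
\[
\iint_{\{\tilde F(v)\neq\tilde F(v')\}}K(v,dv')\,\lambda(dv)\leq C\delta\eps\,.
\]
A row of $n$ independent screens has the averaged kernel $K^n$ and depth at most $Cm^{13}\eps^2$. Using Lemma \ref{particle}(iii) for the killing, we obtain
\begin{equation}\label{inv}
\|K^nE_WF-E_WF\|_1\leq C\eta+Cn\delta\eps+C(m^{13}\eps^2)^{1/4}\leq Cm^{-3}\,.
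\end{equation}

It remains to show that $F-E_WF$ decays. Call a \emph{box} a set $R\subset\Omega'$ on which $(p-\hat p,v_1,v_3)$ ranges over a whole cube of the grid $\eps\Z^3$. A box has diameter less than $10\eps$, and $\lambda(W\cap R)\geq c\eps^3/m$. The boxes cover $\Omega$ up to measure $C\sqrt\eps$. Let $\Pi$ be the orthogonal projection onto the functions which vanish outside the sets $W\cap R$ and have zero mean on each of them.

For $G\in L^2$ we have
\[
K(G^2)(v)-(KG(v))^2\geq\int\bigl(G(v')-KG(v)\bigr)^2K(v,dv')\,.
\]
Integrating in $v$ and using Lemma \ref{kernel}(iii) on each $W\cap R$, we get
\[
\langle(1-K^2)G,G\rangle=\|G\|_2^2-\|KG\|_2^2\geq\frac{c\alpha}m\|\Pi G\|_2^2\,.
\]
Let $G=\Pi G$. We apply this inequality to $K^{2n}G$ and use the spectral theorem, together with $(1-z^2)z^{4n}\leq1/n$ on $[-1,1]$. This gives
\[
\|K^nG\|_2^2=\langle G,\Pi K^{2n}G\rangle\leq C\Bigl(\frac m{\alpha n}\Bigr)^{1/2}\|G\|_2^2\leq Cm^{-6}\|G\|_2^2\,.
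\]

The function $F-E_WF$ vanishes outside $W$ and takes opposite values on the two classes of $W$. In the coordinates $(p,v_1,v_3)$ the measure $\lambda$ has a smooth positive density, so the mean of this function on each $W\cap R$ is $O(\eps)$. Hence it is within $C\sqrt\eps$ of its projection in $L^1$. Therefore $\|K^n(F-E_WF)\|_1\leq Cm^{-3}$, which with \eqref{inv} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exchanger}]
Run through the pairs $(i,j)\in\{1,\dots,m\}^2$ in lexicographic order. In round $(i,j)$ place $n$ screens for $W=P_i\cup P_{m+j}$, one behind the other, all screens being independent. Let $\mathcal K$ be the averaged kernel of the whole row, and let $\mathcal E$ be the product of the operators $E_W$ in the same order. By Lemma \ref{round} and telescoping,
\[
\|\mathcal K\hat\sigma-\mathcal E\hat\sigma\|_1\leq C/m\,.
\]

The operator $\mathcal E$ belongs to a Markov chain on the classes. If this chain is in $P_i$ or $P_{m+j}$ at round $(i,j)$, it chooses one of the two by a fair coin. The next round which concerns it is accordingly $(i,j+1)$ or $(i+1,j)$.

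A chain starting in $P_i$, $i\leq m$, is first concerned by round $(i,1)$. It ends in one of $P_1,\dots,P_m$ only if it makes $m$ choices of the first kind before $m-i+1$ of the second. This requires at least $m$ successes in $2m-i$ tosses, which by Hoeffding's inequality has probability at most $e^{-i^2/(4m)}$. In the same way, a chain starting in $P_{m+j}$ ends in one of $P_{m+1},\dots,P_{2m}$ with probability at most $e^{-j^2/(4m)}$. Since $\lambda(P_i)\leq C/m$, we get $\|\mathcal E\hat\sigma+\hat\sigma\|_1\leq Cm^{-1/2}$, and so
\[
\langle\hat\sigma,\mathcal K\hat\sigma\rangle\leq-1+Cm^{-1/2}\,.
\]

Hence, for some realisation $\xi^\sharp$ of the row, a particle started with law $\bm$ in the medium $\tau+\xi^\sharp$ survives and reverses $\hat\sigma$ with probability at least $1-Cm^{-1/2}$. Let the row occupy $[0,3nm^2]$, and put
\[
\Xi(s,y)=\tau^{-1}\xi^\sharp(s/\tau,y/\tau)\,,\qquad H=3nm^2\tau\,.
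\]
This dilation turns the medium $\tau+\xi^\sharp$ into $1+\Xi$ and does not change the velocities. The bounds on $H$ and $\Xi$ follow from \eqref{logr} and \eqref{screen}.
\end{proof}

\section{Construction of the density}\label{sec:rho}

Let $m_1$ be large and $m_k=2^{k-1}m_1$. Denote by $\eps_k,r_k,H_k$ the quantities of Section \ref{sec:media} for $m=m_k$, so that $\eps_{k+1}=\eps_k^2$. For $k\geq1$ put
\[
z_k=-\sum_{j>k}\eps_j^4\,,\qquad w_k=\eps_{k+1}^5\,.
\]
We introduce the phases and signs
\[
\varphi_0=\frac p{\eps_1}\,,\qquad\varphi_k=\frac{p\,(s-z_k)-y}{w_k}\quad(k\geq1)\,,\qquad\sigma_k=\sq(\varphi_k)\,.
\]
The signs are $1$-periodic in $y$ and constant along straight paths.

A \emph{tooth} of order $k$ is a component $I$ of $\{y\in\T:\sq(-y/w_k)=-1\}$. Let $y_I$ be its left end. Let $\Xi_I$ be given by Proposition \ref{exchanger} with $m=m_k$ and $\hat p=\eps_ky_I/w_{k-1}$ (with $\hat p=0$ if $k=1$). Choose $\chi_I\in C_c^\infty(I;[0,1])$ equal to $1$ except within distance $r_k$ of the ends of $I$. We define
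\begin{equation}\label{rho}
\rho(x)=1+\sum_{k\geq1}\ \sum_{I\text{ of order }k}\chi_I(y)\,\Xi_I(s-z_k,y)\,.
\end{equation}

The $k$-th term is supported in the \emph{layer} $z_k<s<z_k+H_k$, and $z_k+H_k<z_{k+1}$. Each tooth $I$ is covered by whole periods of $\Xi_I$ of total length at most $2|I|$. Hence the $k$-th layer has depth at most $Cm_k^{15}\eps_k^2$. By \eqref{logr}, for $0\leq q<2$,
\[
\int_{\T^3}\rho\log^q(1+\rho)\,dx\leq C+C\sum_km_k^{15}\eps_k^2\,(m_k^{23}/\eps_k)^q<\infty\,.
\]
Thus (a) holds. We also have
\begin{equation}\label{depth}
\int_{z_1}^0\bar\rho\,ds\leq Cm_1^{15}\eps_1^2\,,\qquad\rho=1\ \text{ for }s\notin(z_1,0)\,.
\end{equation}

Let $\Phi_k(y,v)$ be the product $\sigma_0\sigma_1\cdots\sigma_{k-1}$ evaluated at $s=z_k$. Let $\psi_k$ be the solution of \eqref{back} on $[z_1,z_k]$ with $\varrho=\rho$ and $\psi_k(z_k)=\Phi_k$. From now on $\bm=dy\otimes\lambda$ on $\T\times\Omega$.

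\begin{proposition}\label{cascade}
We have $\Phi_k\rightharpoonup0$ in $L^2(\bm)$, $|\psi_k|\leq1$, and for all $k\geq2$
\begin{equation}\label{psi}
\|\psi_k(z_1)-\sigma_0\|_{L^1(\bm)}+\int_{z_1}^{z_k}\!\!\int\rho\,|\nabla\psi_k|^2\,d\bm\,ds\leq Cm_1^{-1/2}\,.
\end{equation}
\end{proposition}

\begin{proof}
For fixed $v$ and $k\geq3$, the last factor of $\Phi_k$ has period $w_{k-1}$ and zero mean in $y$. The product of the other factors has at most $C/w_{k-2}$ jumps. As $w_{k-1}/w_{k-2}\to0$, the weak convergence follows.

We claim that a particle whose law at $s=z_k$ is at most $\bm$ satisfies
\begin{equation}\label{step}
\PP\bigl(\Phi_{k+1}(Z_{z_{k+1}})\neq\Phi_k(Z_{z_k})\bigr)\leq Cm_k^{-1/2}\,,
\end{equation}
where killing counts as inequality.

For $j\geq1$ and $z_j\leq s_0\leq s_1<0$, the increment of $\varphi_j$ along a path equals
\[
\frac1{w_j}\Bigl((p_{s_1}-p_{s_0})(s_1-z_j)-\int_{s_0}^{s_1}(p_s-p_{s_0})\,ds\Bigr)\,,\qquad p_s=p(V_s)\,.
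\]
Since $|z_j|\leq2\eps_{j+1}^4$, it is at most $CV^*/\eps_{j+1}$ in absolute value. The same bound is clear for $j=0$. Moreover, $\bm\{\dist(\varphi_j,\frac12\Z)\leq d\}\leq Cd$ for all $d>0$. By Lemma \ref{particle}(iii) and optimisation in $d$, on an interval of depth $\Theta\leq1$ we get
\begin{equation}\label{keep}
\PP(\text{the particle is killed or }\sigma_j\text{ changes})\leq C\bigl(\sqrt\Theta/\eps_{j+1}\bigr)^{1/2}.
\end{equation}

The interval $[z_k+H_k,z_{k+1}]$ has depth at most $\eps_{k+1}^4$. By \eqref{keep}, all of $\sigma_0,\dots,\sigma_k$ are preserved on it, except with probability $Ck\eps_k$. In the $k$-th layer, the particle survives and the signs $\sigma_j$ with $j\leq k-2$ are preserved, except with probability $Ckm_k^4\eps_k^{1/4}$. Here we used that $\eps_{j+1}\geq\sqrt{\eps_k}$ for these $j$.

It remains to follow $\sigma_{k-1}$ and $\sigma_k$ through the layer. Discard the particles starting within $2r_k$ of an end of a tooth, which have measure at most $Cr_k/w_k$. The others move by at most $r_k^3$ in $y$. They therefore keep the value $\sigma_k=-1$ if they start in a tooth, and $\sigma_k=1$ otherwise.

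Those starting outside the teeth see the medium $1$. By \eqref{keep} they keep $\sigma_{k-1}$, except with probability $C(r_k/\eps_k)^{1/2}$.

Those starting in a tooth $I$ see the medium $1+\Xi_I$. On $[z_k,z_k+H_k]\times I$ we have
\[
\varphi_{k-1}=(p-\hat p)/\eps_k+O(\eps_k^5)\,,
\]
so at the entrance and at the exit $\sigma_{k-1}$ agrees with $\hat\sigma$ outside a set of measure $C\eps_k^5|I|$. By Proposition \ref{exchanger}, these particles reverse $\sigma_{k-1}$, except with probability $Cm_k^{-1/2}|I|$.

In both cases, $\sigma_{k-1}\sigma_k$ at the exit equals $\sigma_{k-1}$ at the entrance. This proves \eqref{step}.

Now start a particle at $z_1$ with law $\bm$. Its law at each $z_k$ is at most $\bm$, and $\Phi_1=\sigma_0$. Summing \eqref{step} gives the bound for the first term of \eqref{psi}. By Lemma \ref{lions},
\[
c\int_{z_1}^{z_k}\!\!\int\rho|\nabla\psi_k|^2\,d\bm\,ds\leq\|\Phi_k\|_2^2-\|\psi_k(z_1)\|_2^2\leq2\|\psi_k(z_1)-\sigma_0\|_1\,,
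\]
which gives the bound for the second.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Fix a non-zero $\chi\in C_c^\infty(\Omega;[0,1])$. We take $\rho$ from \eqref{rho} and
\begin{equation}\label{datum}
f_0(v)=M(v)\bigl(2+\chi(v)\sin(2\pi p/\eps_1)\bigr)\,,
\end{equation}
which satisfies (b). Write $J=a_g\nabla f-b_gf$, where $g=\vartheta f+\rho M$. We first exclude bounded solutions, and then show that a solution without defect measure has to be bounded.

\begin{proposition}\label{core}
Let $m_1$ be large enough, depending on $T$. Then no function $f$ with $0\leq f\leq4M$ and $\sqrt\rho\,\nabla f\in L^2_{loc}([0,T]\times\T^3\times\R^3)$ satisfies both
\begin{equation}\label{two}
\mathcal Tf=\Div J\,,\qquad\mathcal Tf^2=2\Div(fJ)-2J\cdot\nabla f
\end{equation}
with the initial values $f_0$ and $f_0^2$.
\end{proposition}

\begin{proof}
Suppose that $f$ is such a function, and let $t_0=\eps_1^3<T/2$. For $|v|\leq4$ we have
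\[
|J|\leq C\rho(1+|\nabla f|)\,,\qquad J\cdot\nabla f\geq c\rho|\nabla f|^2-C\rho\,.
\]
We test the second equation in \eqref{two} with the square of a cut-off function which varies on the scale $t_0$ in $t$ and $s$, and on the scale $1$ in $v$. This gives
\begin{equation}\label{energy}
\int_0^{t_0}\!\!\int_{\{|s|<4t_0\}}\int_\Omega\rho\,(1+|\nabla f|^2)\,dv\,dx\,dt\leq Ct_0\,.
\end{equation}
Choose $\zeta\in C_c^\infty(0,t_0)$ with $\int\zeta=1$, $0\leq\zeta\leq C/t_0$ and $|\zeta'|\leq C/t_0^2$. Put
\[
F(s,y,v)=\chi\iint\zeta h\,dt\,dx_3\,,\qquad G(s,y,v)=\iint\zeta\,(1+|\nabla f|)\,dt\,dx_3\,.
\]
Then
\begin{equation}\label{Feq}
(\pa_s+p\,\pa_y)F=\frac\chi{v_1M}\iint(\zeta\Div J+\zeta'f)\,dt\,dx_3\,.
\end{equation}
By Lemma \ref{lions}, $F$ is continuous in $s\neq0$ with values in $L^2(\bm)$. Below, $\langle\cdot,\cdot\rangle$ is the scalar product of this space.

\emph{Step 1. The oscillation reaches the first layer.} Let $\tilde\sigma$ be a mollification of $\sigma_0$ in $p$ on the scale $\eps_1/m_1$. In the region $\{t>0,\ s<z_1\}$, test the first equation in \eqref{two} with
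\[
\phi=\zeta\bigl(t+(z_1-s)/v_1\bigr)\,\chi\,\tilde\sigma\,.
\]
We have $\mathcal T\phi=0$ and $|\nabla\phi|\leq Cm_1/(\eps_1t_0)$. On the support of $\phi$ in this region, $t<t_0$, $z_1-s<3t_0$ and $\rho=1$. By \eqref{energy}, the integral of $|J|$ over that set is at most $Ct_0^{3/2}$. Therefore
\[
\Bigl|\langle F(z_1),\tilde\sigma\rangle-\int h_0\chi\tilde\sigma\,d\lambda\Bigr|\leq Cm_1\frac{\sqrt{t_0}}{\eps_1}=Cm_1\sqrt{\eps_1}\,.
\]
Also $\|\tilde\sigma-\sigma_0\|_1\leq C/m_1$. By \eqref{datum}, as $m_1\to\infty$,
\[
\int h_0\chi\sigma_0\,d\lambda\longrightarrow\frac2\pi\int\chi^2\,d\lambda=:3c_0>0\,.
\]
Together with \eqref{psi}, this shows that $\langle F(z_1),\psi_k(z_1)\rangle\geq2c_0$ for all $k\geq2$, once $m_1$ is large.

\emph{Step 2. It crosses all the layers.} Apply Lemma \ref{lions} to $F$ and $\psi_k$ on $[z_1,z_k]$, where $\rho$ is bounded. By \eqref{back} and \eqref{Feq},
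\[
\bigl|\langle F(z_k),\Phi_k\rangle-\langle F(z_1),\psi_k(z_1)\rangle\bigr|\leq C\int_{z_1}^{z_k}\!\!\int\rho\,G\,(1+|\nabla\psi_k|)\,d\bm\,ds+\frac{C|z_1|}{t_0}\,.
\]
Jensen's inequality and \eqref{energy} give $\int_{z_1}^0\int\rho G^2\,d\bm\,ds\leq C$. By \eqref{depth}, \eqref{psi} and $|z_1|\leq2\eps_1^8$, the right-hand side is at most $Cm_1^{-1/4}$. None of the constants depends on $f$. Hence, for $m_1$ large,
\begin{equation}\label{signal}
\langle F(z_k),\Phi_k\rangle\geq c_0\qquad\text{for all }k\geq2\,.
\end{equation}

\emph{Step 3. Traces on the plane.} Regard $\tilde f(s)=\zeta\chi f$ as a function of $s$ with values in $L^2(dt\,dy\,dx_3\,d\lambda)$. Divide the first equation in \eqref{two} by $v_1$ and apply Lemma \ref{lions}, with $(t,y,x_3)$ as the variables of $X$. We find that $\tilde f$ is continuous for $s\neq0$. Since $\rho=1$ for $0<s<\frac12$, it also has a strong limit $\tilde f_+$ as $s\downarrow0$.

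The functions $J$, $fJ$ and $J\cdot\nabla f$ are locally integrable across $\{s=0\}$. By the first equation in \eqref{two}, the pairing of $\tilde f(s)$ with any smooth function is absolutely continuous in $s$ near $0$. By the second, so is $\|\tilde f(s)\|^2$. Thus, as $s\uparrow0$, we have $\tilde f(s)\rightharpoonup\tilde f_+$ with convergence of the norms, and the convergence is strong.

Consequently $F(z_k)$ converges strongly in $L^2(\bm)$. As $\Phi_k\rightharpoonup0$, this contradicts \eqref{signal}.
\end{proof}

\begin{remark}
For $\vartheta=0$ we have used only that $M$ and $A$ are smooth and positive. Proposition \ref{core} therefore also holds for the Fokker--Planck operator $\rho(x)\Div(\nabla f+vf)$.
\end{remark}

The next lemma uses truncated entropies, as was done for the homogeneous equation in \cite{GGIV}. The absence of a defect measure allows us to subtract the lower part of the entropy from \eqref{entropy}.

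\begin{lemma}\label{maximum}
Let $f_0\leq3M$ and $T\leq T_0$. Then every renormalised solution without defect measure satisfies $f\leq4M$.
\end{lemma}

\begin{proof}
Fix $\kappa\geq3$, and put
\[
h_-=\min(h,\kappa)\,,\qquad h_+=h-h_-\,,\qquad\Psi_\kappa(z)=z\log(z/\kappa)-z+\kappa\,.
\]
For a.e.~$(t,x)$ we have $f\in L^1_v\cap L^3_{v,loc}$, hence $a_g\in W^{2,3}_{v,loc}$. This justifies the local integrations by parts below, in which we always integrate in $v$ first.

\emph{Step 1. The lower part of the entropy.} For $B\in C_c^2([0,\infty)\times\R^3)$ we claim that
\begin{equation}\label{B}
\frac d{dt}\iint B(f,v)=-\iint J\cdot\nabla\bigl[\pa_zB(f,v)\bigr]\,,
\end{equation}
with initial value $\iint B(f_0,v)$. Indeed, the right-hand side equals
\[
\iint-a_g\nabla f\cdot(\pa_z^2B\,\nabla f+\nabla_v\pa_zB)+b_g\cdot\nabla_vB+8\pi g\,(f\pa_zB-B)\,.
\]
For $B=\beta(z)\phi(v)$ the claim is \eqref{renorm}. The last expression depends continuously on $B\in C^2$, for supports in a fixed compact set, so the claim follows by density.

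Take $B=\phi M\Psi(z/M)$ with $\Psi\in C_c^2([0,\infty))$ and $\phi\in C_c^\infty(\R^3)$. Write $J=Ma_g\nabla h+hJ_0$, where $J_0=a_g\nabla M-b_gM$ and $\Div J_0=\vartheta Q(f,M)$. Then \eqref{B} becomes
\begin{align*}
\frac d{dt}\iint\phi M\Psi(h)={}&-\iint\phi M\Psi''(h)\,a_g\nabla h\cdot\nabla h+\vartheta\iint\phi\,\bigl(h\Psi'(h)-\Psi(h)\bigr)Q(f,M)\\
&+\iint\Psi(h)\bigl(\Div(Ma_g\nabla\phi)-J_0\cdot\nabla\phi\bigr)\,.
\end{align*}
Let $\phi$ increase to $1$ through standard cut-off functions. The last term disappears, because $\int\langle v\rangle M(|a_g|+|b_g|)\,dv\leq C\int g\,dv$.

Next let $\Psi''\geq0$ increase to $z^{-1}\mathbf 1_{\{z<\kappa\}}$. Then $\Psi(h)$ and $h\Psi'(h)-\Psi(h)$ converge boundedly to $\Psi_\kappa(h_-)$ and $h_--\kappa$. Using \eqref{C0} and $\int Q(f,M)\,dv=0$, we obtain for a.e.~$t$
\begin{equation}\label{lower}
\begin{split}
\iint M\Psi_\kappa(h_-)(t)&+\int_0^t\!\!\iint_{\{h<\kappa\}}fa_g\bu\cdot\bu\\
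&=\iint M\Psi_\kappa(h_0)+\vartheta\int_0^t\!\!\iint h_-Q(f,M)\,.
\end{split}
\end{equation}

\emph{Step 2. Comparison of the dissipations.} By \eqref{entropy} and $\rho\geq1$, for a.e.~$(t,x)$ the integral $\int(\langle v\rangle^{-3}|\bu|^2+\langle v\rangle^2)f\,dv$ is finite. At such a point $M|\nabla h_-|\leq\sqrt{\kappa Mf}\,|\bu|$ is square integrable with any polynomial weight. Its convolution with $|v|^{-1}$ is therefore $O(\langle v\rangle^{-1})$. Moreover, $\langle v\rangle^{-1}M|\nabla h|$ is integrable. Hence the integrals
\[
\mathcal B_\pm=\iint MM_*\,a(v-v_*)\nabla h_-\cdot(\nabla h_\pm)_*\,dv\,dv_*
\]
converge absolutely. Since $a*(M\nabla h_\pm)=b_{Mh_\pm}+a_{Mh_\pm}v$, integration by parts gives
\[
\mathcal B_\pm=\int h_-Q(Mh_\pm,M)\,dv\,.
\]

In $D(f)$ we drop the region where both $h$ and $h_*$ are at least $\kappa$. Where exactly one of them is, we drop the square of the corresponding vector $\bu$ or $\bu_*$. With \eqref{C0}, this yields
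\begin{equation}\label{Dlow}
\begin{split}
D(f)&\geq\int_{\{h<\kappa\}}fa_f\bu\cdot\bu\,dv-\mathcal B_--2\mathcal B_+\\
&\geq\int_{\{h<\kappa\}}fa_f\bu\cdot\bu\,dv-\int h_-Q(f,M)\,dv-C_0\kappa\int Mh_+\,dv\,.
\end{split}
\end{equation}

\emph{Step 3. Conclusion.} By conservation of mass, \eqref{entropy} remains true with $M\Psi_\kappa(h)$ in place of $f\log h$. Subtracting \eqref{lower} and using \eqref{Dlow}, we get
\[
\iint_{\{h>\kappa\}}M\Psi_\kappa(h)(t)\leq C_0\kappa\int_0^t\!\!\iint Mh_+\,.
\]
Let $\mathcal Y(t,\kappa)$ be the integral of the left-hand side over $(0,t)$. It is a non-negative Lipschitz function, and $\pa_\kappa\mathcal Y=-\kappa^{-1}\int_0^t\iint Mh_+\leq0$. Hence
\[
\pa_t\mathcal Y+16C_0\,\pa_\kappa\mathcal Y\leq0\qquad\text{a.e.~in }(0,T)\times(3,4)\,.
\]
It follows that $\mathcal Y(T,3+16C_0T)\leq\mathcal Y(0,3)=0$, so $h\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
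Take $\rho$ and $f_0$ from \eqref{rho} and \eqref{datum}, with $m_1$ as in Proposition \ref{core}. By Lemma \ref{maximum}, a renormalised solution without defect measure satisfies $f\leq4M$. In Definition \ref{def}(ii) we may then choose $\beta(z)=z$ and $\beta(z)=z^2$ on $[0,4]$. This gives $\sqrt\rho\,\nabla f\in L^2_{loc}$ and \eqref{two}, contradicting Proposition \ref{core}.
\end{proof}

\section{A solution with defect measure -- existence proof}\label{sec:exist}

We use the following form of velocity averaging \cite{Ger,PS}. If $(f_n)$ is bounded in $L^2_{loc}$ and $(\mathcal Tf_n)$ is locally precompact in $H^{-1}_{t,x}H_v^{-2}$, then $(\int f_n\phi\,dv)$ is precompact in $L^2_{loc}$ for every $\phi\in C_c^\infty(\R^3)$.

\begin{proof}[Proof of Theorem \ref{exist}]
For $n\geq4$, let $\rho_n$ be obtained by keeping the first $n$ layers in \eqref{rho}. On $\T^3\times B(0,n)$ we solve
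\[
\mathcal Tf_n-\tfrac1n\Delta_xf_n=Q(g_n,f_n)\,,\qquad g_n(t)=\vartheta f_n(t-\tfrac1n)+\rho_nM\,,
\]
with $f_n=f_0$ for $t\leq0$ and $f_n=2M$ for $|v|\geq n$. On successive time intervals of length $\frac1n$, this is a linear uniformly parabolic problem with bounded coefficients. As long as $0\leq f_n(t-\frac1n)\leq4M$, the functions $e^{-4C_0t}M$ and $3e^{4C_0t}M$ are a subsolution and a supersolution, by \eqref{C0}. Induction and the comparison principle give $\frac12M\leq f_n\leq4M$ on $[0,T]$.

By the local energy estimate, $\sqrt{\rho_n}\,\nabla f_n$ and $n^{-1/2}\nabla_xf_n$ are bounded in $L^2_{loc}$. Away from $\{s=0\}$, the distribution $\mathcal Tf_n$ is therefore the sum of an $x$-divergence of a sequence tending to zero in $L^2_{loc}$ and a $v$-divergence of a sequence bounded in $L^2_{loc}$. Velocity averaging and the bound on $\nabla f_n$ give $f_n\to f$ a.e.~along a subsequence. Then $g_n$, $a_{g_n}$ and $b_{g_n}$ converge in $L^1_{loc}$, and they are dominated by $C\rho$.

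We pass to the limit in the equation for $\beta(f_n)$, with $\beta$ convex. The viscous dissipation has a sign, and the term $\beta''(f_n)a_{g_n}\nabla f_n\cdot\nabla f_n$ is weakly lower semicontinuous. All other terms converge. This gives \eqref{renorm} with $\mu_\beta\geq0$. A general $\beta$ is a difference of two convex ones. We also obtain $\mathcal Tf=\Div J$, and conservation of mass follows from the Gaussian bound.

To prove \eqref{entropy}, we repeat Step 1 of the proof of Lemma \ref{maximum} with $\kappa=5$. The functions $B$ used there are convex in $z$. Mollifying in $v$ and taking Riemann sums, we write them as $C^2$-limits of sums $\sum\beta_i(z)\phi_i(v)$ with $\beta_i$ convex and $\phi_i\geq0$. Hence \eqref{lower} holds with $\leq$ in place of equality. Here $h_-=h$ and, as in Step 2,
\[
D(f)=\int fa_f\bu\cdot\bu\,dv-\int hQ(f,M)\,dv\,,
\]
so this inequality is \eqref{entropy}.

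Finally, let $\beta(z)=z^2$ on $[0,4]$. By Proposition \ref{core}, $\mu_\beta\neq0$. Away from $\{s=0\}$ we have $J\in L^2_{loc}$. There Lemma \ref{lions}, applied to localisations of $f$ with $t$ in the role of $s$, gives $\mu_\beta=0$.
\end{proof}

\section{Non-uniqueness for the linear equation}\label{sec:nonunique}

\begin{proof}[Proof of Corollary \ref{nonunique}]
Let $\mathcal X=L^2(0,T;\mathcal V)$, and take all pairings with the weight $M$. For $\varphi\in C_c^\infty([0,T]\times\T^3\times\R^3)$ put
\[
\mathcal P\varphi=\mathcal T\varphi-\rho M^{-1}\Div(MA\nabla\varphi)\in\mathcal X'\,.
\]
The energy estimate reads
\begin{equation}\label{coercive}
\sup_t\|\varphi(t)\|_{L^2(M)}+\|\varphi\|_{\mathcal X}\leq C\bigl(\|\mathcal P\varphi\|_{\mathcal X'}+\|\varphi(0)\|_{L^2(M)}\bigr)\,.
\end{equation}

Suppose that the pairs $(\mathcal P\varphi,\varphi(0))$ are dense in $\mathcal X'\times L^2(M)$. Choose $\varphi_n$ with $\mathcal P\varphi_n\to0$ and $\varphi_n(0)\to h_0-2$. By \eqref{coercive}, $\varphi_n$ converges strongly in $\mathcal X\cap C([0,T];L^2(M))$ to a solution $\varphi$ of $\mathcal P\varphi=0$.

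Let $\beta$ be smooth and convex, vanishing exactly on $[-1,1]$, with $\beta''$ bounded. Then $\beta'(\varphi_n)$ is bounded in $\mathcal X$. Testing $\mathcal P\varphi_n$ with it shows that $\iint\beta(\varphi(t))M$ does not increase, so $|\varphi|\leq1$.

Next let $\beta(z)=z^2$ on $[-1,1]$, with $\beta'$ and $\beta''$ bounded, and test with $\beta'(\varphi_n)\phi$, where $\phi$ is smooth and compactly supported. Since $\sqrt\rho\,\nabla\varphi_n$ converges strongly in $L^2_{loc}$, the chain rule for $\varphi^2$ holds in the limit. Multiplying by smooth functions of $v$, we see that $f=M(2+\varphi)$ satisfies \eqref{two}. This contradicts Proposition \ref{core}.

Hence there is a non-zero pair $(G,G_0)\in\mathcal X\times L^2(M)$ with
\[
\langle\mathcal P\varphi,G\rangle+\langle\varphi(0),G_0\rangle=0\qquad\text{for all }\varphi\,.
\]
Clearly $G\neq0$. Taking $\varphi$ with $\varphi(0)=0$, we see that $G$ solves the adjoint equation with zero final value. As $M$ and $A$ are even, $f(t,x,v)=M(v)\,G(T-t,x,-v)$ is the required solution.
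\end{proof}

\section{Appendix}

We give here a randomised version of the Venetian blind construction of \cite{Dav,Fal}.

\begin{proof}[Proof of Lemma \ref{blind}]
Let $p_0<p_1<\dots<p_{\bar\jmath}$ be the points of $\delta\eps\Z\cap[-2,2]$ at distance at least $\eta\eps$ from $W$. Put $d_j=p_j-p_{j-1}$ and $\ell_j=(\delta/8)^j$. Then
\[
\delta\eps\leq d_j\leq\eps\,,\qquad\bar\jmath\leq4/(\delta\eps)\,,\qquad1000r\leq\delta\eps\,\ell_{\bar\jmath}\,.
\]
The intervals $[i\ell_j,(i+1)\ell_j)\subset[0,1)$ are said to be of level $j$. They form nested partitions, since $8/\delta$ is an integer.

Let $U_{j,i}$ be independent and uniform on $[0,1]$. Set $\gamma_0(s)=p_0s$ and
\[
\gamma_j(s)=\gamma_{j-1}(s)+d_j(s-i\ell_j)+d_j\ell_jU_{j,i}\,,\qquad s\in[i\ell_j,(i+1)\ell_j)\,.
\]
We take $\gamma=\gamma_{\bar\jmath}$. The function $\gamma_j$ is affine with slope $p_j$ on each interval of level $j$. Since $d_{j+1}\ell_{j+1}\leq d_j\ell_j/8$, for $j<\bar\jmath$ we have
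\begin{equation}\label{tail}
0\leq\gamma-\gamma_j\leq3d_{j+1}\ell_{j+1}\leq\delta\eps\,\ell_j\,.
\end{equation}
In particular $|\gamma|\leq3$.

(i) If $p\notin W^+$, then $|p-p_j|\leq\delta\eps$ for some $j$. By \eqref{tail}, $\pi_p$ maps each of the $1/\ell_j$ intervals of level $j$ into an interval of length $2\delta\eps\ell_j$. As $200r\leq\delta\eps\ell_j$, the claim follows.

(ii) Now $|p-p_j|\geq\eta\eps$ for all $j$. Let $j$ be the last level at which $S$ and $S'$ lie in the same interval. If $j=\bar\jmath$, the event requires $|S-S'|\leq100r/(\eta\eps)$, so this case contributes at most $200r/(\eta\eps)$.

If $j<\bar\jmath$, then by \eqref{tail} the event requires
\[
|S-S'|\leq\Delta_j:=\frac{4d_{j+1}\ell_{j+1}}{|p-p_j|}\,.
\]
The pairs which are this close and are separated by an endpoint of level $j+1$ have probability at most $\Delta_j^2/\ell_{j+1}$. For such a pair, $\gamma(S)$ contains a term $d_{j+1}\ell_{j+1}U_{j+1,i}$ which does not enter $\gamma(S')$. The conditional probability of the event is therefore at most $200r/(d_{j+1}\ell_{j+1})$. Altogether, level $j$ contributes at most
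\[
3200\,r\,\frac{d_{j+1}}{|p-p_j|^2}\,.
\]

For each integer $l\geq0$, the indices $j$ with $l\eps\leq|p-p_j|<(l+1)\eps$ satisfy $\sum d_{j+1}\leq4\eps$. Hence
\[
\sum_{j<\bar\jmath}\frac{d_{j+1}}{|p-p_j|^2}\leq\frac{4\eps}{(\eta\eps)^2}+\sum_{l\geq1}\frac{4\eps}{(l\eps)^2}\leq\frac C{\eta^2\eps}\,,
\]
which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV1} R.~Alexandre, C.~Villani, \emph{On the Boltzmann equation for long-range interactions}, Comm. Pure Appl. Math. \textbf{55} (2002), 30--70.

\bibitem{AV2} R.~Alexandre, C.~Villani, \emph{On the Landau approximation in plasma physics}, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 61--95.

\bibitem{Aro} D.~G.~Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 607--694.

\bibitem{AIN} P.~Auscher, C.~Imbert, L.~Niebel, \emph{Weak solutions to Kolmogorov--Fokker--Planck equations: regularity, existence and uniqueness}, arXiv:2403.17464.

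\bibitem{BK} K.~Burdzy, T.~Kulczycki, \emph{Invisibility via reflecting coating}, arXiv:1205.3735.

\bibitem{Dav} R.~O.~Davies, \emph{On accessibility of plane sets and differentiation of functions of two real variables}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 215--232.

\bibitem{Deg} P.~Degond, \emph{Global existence of smooth solutions for the Vlasov--Fokker--Planck equation in 1 and 2 space dimensions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 519--542.

\bibitem{Dep} N.~Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 249--252.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math. \textbf{130} (1989), 321--366.

\bibitem{Fal} K.~J.~Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. \textbf{53} (1986), 48--64.

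\bibitem{Ger} P.~G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{GGIV} F.~Golse, M.~P.~Gualdani, C.~Imbert, A.~Vasseur, \emph{Partial regularity in time for the space homogeneous Landau equation with Coulomb potential}, arXiv:1906.02841.

\bibitem{HJV} H.~J.~Hwang, J.~Jang, J.~J.~L.~Vel\'azquez, \emph{Nonuniqueness for the kinetic Fokker--Planck equation with inelastic boundary conditions}, arXiv:1509.03366.

\bibitem{Kom} A.~Komisarski, \emph{Compositions of conditional expectations, Amemiya--And\^o conjecture and paradoxes of thermodynamics}, J. Funct. Anal. \textbf{273} (2017).

\bibitem{Lio} P.-L.~Lions, \emph{On Boltzmann and Landau equations}, Philos. Trans. Roy. Soc. London Ser. A \textbf{346} (1994), 191--204.

\bibitem{Lu} H.~L\"u, \emph{Non-uniqueness for nonlinear Fokker--Planck equations and their associated distribution-dependent SDEs}, arXiv:2606.31500.

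\bibitem{LN} Y.-L.~Luo, J.-X.~Nie, \emph{Global renormalized solutions for hard potential non-cutoff Boltzmann equation without defect measure}, arXiv:2602.12511.

\bibitem{PS} B.~Perthame, P.~E.~Souganidis, \emph{A limiting case for velocity averaging}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998), 591--598.

\bibitem{Vil} C.~Villani, \emph{On the Cauchy problem for Landau equation: sequential stability, global existence}, Adv. Differential Equations \textbf{1} (1996), 793--816.

\bibitem{Zhi} V.~V.~Zhikov, \emph{Weighted Sobolev spaces}, Sb. Math. \textbf{189} (1998), 1139--1170.

\end{thebibliography}

\end{document}
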